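# Fourth-order Wasserstein gradient flows: general Lagrangians on Lipschitz domains and the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loibl, Matthes and Zinsl constructed weak solutions of the Wasserstein gradient flow of $\int F(x,u,\nabla u)$ on smooth convex domains, for $C^2$ Lagrangians that are jointly convex and radial in the gradient. We prove existence, with the energy-dissipation inequality, on every bounded Lipschitz domain and for $C^1$ Lagrangians of quadratic growth that are strictly convex in the gradient alone. For the energy $\frac12\int|\nabla u^\alpha|^2$ on smooth domains we prove the same for every $\alpha>(\frac12-\frac1d)_+$. For positive $\alpha$ below this threshold, the minimizing movement scheme has no minimizers.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain. We study two equations with no-flux and natural boundary conditions:
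$$\partial_tu=\operatorname{div}\big(u\nabla[F_z(x,u,\nabla u)-\operatorname{div}F_p(x,u,\nabla u)]\big),\tag{1}$$
$$\partial_tu=-\alpha\operatorname{div}\big(u\nabla[u^{\alpha-1}\Delta u^\alpha]\big).\tag{2}$$

### Previous results

For (1), Loibl, Matthes and Zinsl [LMZ, Theorem 1.2] proved existence on smooth convex domains. Besides growth bounds, their Assumption 1.1 requires $F$ to be $C^2$, radial in $p$, jointly convex in $(x,z,p)$, and uniformly convex in $p$.

Later work treats special Lagrangians. Anisotropic Cahn–Hilliard energies, whose gradient term depends on $\nabla u$ alone, appear in [EP, GKS]. For the gradient term $\frac12|\nabla u|^2$, variational schemes on non-convex domains are treated by Murai [Mu] and by Heinze, Hopf and Liero [HHL]. The latter obtain the energy-dissipation inequality on smooth domains by bounding the $H^2$ norm in terms of the metric slope, following [GHL].

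For (2), existence is known in the following ranges:

- $\alpha=\frac12$ [GST], and $\frac12\le\alpha\le1$ on $\mathbb R^d$ [MMS];
- $(\frac34-\frac14\sqrt{1+8/d})_+<\alpha\le1$ on smooth convex domains [LMZ];
- $1\le\alpha<\frac32$ on convex domains, for data bounded above and away from zero [LX].

The underlying entropy estimate is known for $\frac{(d-1)^2}{2d^2+1}<\alpha<\frac32$; see [LX, Corollary 2.1] and [JP]. For $d=1$, Georgiadis and Spirito [GeS] removed the upper bound on $\alpha$. For $d\ge2$ we know of no global existence result for general data outside this interval.

### Setting

Put $2^*=\frac{2d}{d-2}$ if $d\ge3$, and $2^*=\infty$ otherwise. Let $\alpha>(\frac12-\frac1d)_+$, that is, $0<m:=1/\alpha<2^*$. Let $F\in C^1(\overline\Omega\times[0,\infty)\times\mathbb R^d)$. In the following conditions $\lambda,\Lambda>0$, the exponent $\sigma\in[1,\infty)$ satisfies $2\sigma\le2^*$, and $\omega\ge0$ is continuous, bounded and integrable on $[0,\infty)$.

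- **(F1)** $F$ is strictly convex in $p$, and $F\ge\lambda|p|^2-\Lambda$.
- **(F2)** $|F|+|F_x|+z|F_z|+|F_p|^2\le\Lambda(1+z^{\sigma+1}+|p|^2)$.
- **(F3)** $F_p\cdot p\ge\lambda|p|^2$, $\ |F_p|\le\Lambda|p|$, $\ |F_z|\le\omega(z)|p|^2+\Lambda(1+z^\sigma)$.

We consider three cases, each in every dimension.

- **(A)** $\alpha=1$, $\Omega$ is Lipschitz, and (F1)–(F3) hold.
- **(A′)** $\alpha=1$, and $\Omega$ and $F$ satisfy the hypotheses of [LMZ, Theorem 1.2]. These imply (F1) and (F2).
- **(B)** $F=\frac12|p|^2$, $\Omega$ is smooth but not necessarily convex, and $\alpha>(\frac12-\frac1d)_+$.

Let $W$ be the quadratic Wasserstein distance with Euclidean cost. On probability measures on $\overline\Omega$ define
$$\Phi(u)=\int_\Omega F(x,w,\nabla w)\,dx,\qquad w=u^\alpha,$$
if $u$ is a density with $w\in H^1(\Omega)$, and $\Phi=+\infty$ otherwise. The slope of $\Phi$ is
$$|\partial\Phi|(u)=\limsup_{\tilde u\to u}\frac{(\Phi(u)-\Phi(\tilde u))_+}{W(u,\tilde u)}.$$
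The minimizing movement scheme is
$$u^0=u_0,\qquad u^n\in\operatorname{argmin}\Big(\Phi+\frac{W^2(\cdot,u^{n-1})}{2\tau}\Big),\qquad u_\tau(t)=u^{\lceil t/\tau\rceil}.\tag{3}$$

Call $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ *admissible* if its flow maps $\Omega$ onto itself. This includes all fields supported in $\Omega$ and, if $\Omega$ is smooth, all fields tangent to $\partial\Omega$. With $F$ and its derivatives evaluated at $(x,w,\nabla w)$, put
$$N(w;X)=\int_\Omega \Big[F_x\cdot X+(F-\alpha wF_z)\operatorname{div}X-F_p\cdot\big(\alpha\nabla(w\operatorname{div}X)+DX^{T}\nabla w\big)\Big].$$

**Theorem 1.** *Assume (A), (A′) or (B), and let $\Phi(u_0)<\infty$. Then (3) is solvable. Every sequence $\tau\downarrow0$ has a subsequence along which $u_\tau(t)\to u(t)$ in $L^1$ for all $t$, and $u_\tau^\alpha\to u^\alpha$ in $L^2(0,T;H^1)$ for all $T$.*

*The limit is a curve of probability densities with $u\in C([0,\infty);L^1)$ and $u^\alpha\in L^\infty(0,\infty;H^1)$. There is a velocity field $v$ such that:*

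1. *For all $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$,*
$$\int_0^\infty\!\!\int_\Omega u(\partial_t\varphi+v\cdot\nabla\varphi)+\int_\Omega u_0\varphi(0)=0.$$
2. *For a.e. $t$ and all admissible $X$, $\ \int_\Omega uv\cdot X=-N(u^\alpha;X)$.*
3. *For $t_0=0$ and for a.e. $t_0>0$, and for all $t_1>t_0$,*
$$\Phi(u(t_1))+\int_{t_0}^{t_1}\!\!\int_\Omega u|v|^2\le\Phi(u(t_0)).$$
4. *In case (A), for a.e. $t$ there is $g\in L^1(\Omega)$ with $\int_\Omega uF_p\cdot\nabla\zeta=\int_\Omega g\zeta$ for all $\zeta\in C^1(\overline\Omega)$.*

On smooth domains, items 1 and 2 with $X=\nabla\varphi$ give the weak formulation of [LMZ], which encodes both boundary conditions. (The $F_p$ term is printed there with the opposite sign, but the derivation in [LMZ, §5] gives ours.) A Lipschitz domain may have few tangent fields, so item 4 records the natural boundary condition $uF_p\cdot\mathbf n=0$ separately.

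### What is new

Case (A) removes joint convexity, radial symmetry, uniform convexity, all second derivatives of $F$, and both convexity and smoothness of $\Omega$. For example, it covers
$$F=\tfrac12A(x,z)p\cdot p+V(x,z).$$
Here $A$ may be any bounded, symmetric, uniformly elliptic $C^1$ matrix with $|A_x|+(1+z)^2|A_z|$ bounded, and $V$ may be a quartic double well if $d\le3$.

The hypotheses of [LMZ] do not imply (F3). We include (A′) so that Theorem 1 contains their existence theorem and adds item 3 to it.

Case (B) extends the interval $(\frac19,\frac32)$ to $(0,\infty)$ for $d=2$, and $(\frac4{19},\frac32)$ to $(\frac16,\infty)$ for $d=3$. Both ends improve in every dimension $d\ge2$. We do not treat the non-power nonlinearities of [LMZ, Theorem 1.4]. The range in (B) is optimal for the scheme, except for the endpoint, which we leave open.

**Proposition 2.** *Let $d\ge3$, $F=\frac12|p|^2$ and $0<\alpha<\frac12-\frac1d$. If $u_0$ is not constant, the first step of (3) has no minimizer for any $\tau>0$.*

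*Proof.* Let $\psi$ be a probability density with $\psi^\alpha\in C_c^\infty$. The bump $r^{-d}\psi((x-x_0)/r)$ has energy $Cr^{d-2-2\alpha d}$, which tends to $0$ with $r$. Finite convex combinations of disjoint such bumps approximate $u_0$ in $W$, so the infimum in (3) is $0$. A minimizer would equal $u_0$ and have zero energy. ∎

Theorem 1 rests on the following compactness result. As in [GHL, HHL], we use the slope in place of an entropy. In case (A), however, no $H^2$ estimate is available.

**Theorem 3.** *In cases (A), (A′) and (B), the set*
$$\mathcal K_M=\{u^\alpha:\ \Phi(u)\le M,\ |\partial\Phi|(u)\le M\}$$
*is relatively compact in $H^1(\Omega)$ for every $M>0$.*

## 2. Preliminaries and reduction to an obstacle problem

We write $f_\pm=\max(\pm f,0)$. Integrals without a domain are over $\Omega$.

If $u$ is a probability density, then $w\le(2/|\Omega|)^\alpha$ on half of $\Omega$. So (F1) and Poincaré's inequality bound $w$ in $H^1$ on each sublevel set of $\Phi$. Since $m<2^*$ and $F$ is convex in $p$, these sets are $W$-compact. On them, $W$-convergence implies convergence of $u$ in $L^1$ and weak convergence of $w$ in $H^1$. In particular, (3) is solvable. By (F2), the energy and $N$ are continuous in $(w,X)\in H^1\times C^2$.

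Let $Y_s$ be the flow of an admissible field $X$, and let $J_s=\det DY_s$. Then
$$\Phi((Y_s)_\#u)=\int F\big(Y_s,\,wJ_s^{-\alpha},\,DY_s^{-T}\nabla(wJ_s^{-\alpha})\big)J_s.$$
By (F2) we may differentiate under the integral, and the derivative at $s=0$ is $N(w;X)$. Since $W((Y_s)_\#u,u)\le\|Y_s-\mathrm{id}\|_{L^2(u)}$, we obtain
$$|N(w;X)|\le|\partial\Phi|(u)\,\|X\|_{L^2(u)}.\tag{4}$$

**Lemma 4.** *Assume (A) or (B). There is $M'=M'(M)$ such that every element of $\mathcal K_M$ is a weak $H^1$ limit of functions $w$ with the following properties. There are $\varepsilon>0$, a Lipschitz function $\mu$ and $k\in L^\infty$, all depending on $w$, such that*
$$w\ge\varepsilon,\qquad\int w^m=1,\qquad\|w\|_{H^1}\le M',\qquad\int w^m|\nabla\mu|^2\le M'.\tag{5}$$
*Moreover, with $a=F_p(x,w,\nabla w)$, $g=m\mu w^{m-1}-F_z(x,w,\nabla w)$ and $Z=\{w=\varepsilon\}$,*
$$\int a\cdot\nabla\zeta=\int_{\Omega\setminus Z}g\zeta-\int_Zk\zeta\quad(\zeta\in H^1\cap L^\infty),\qquad0\le k\le-g\ \text{ a.e. on }Z.\tag{6}$$

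*Proof.* **Approximation.** Let $w_*=u_*^\alpha\in\mathcal K_M$ and $0<\delta<1$. Add a small positive constant to $w_*$ and normalize the mass by a scalar factor. This gives a density $u_1$ and $\varepsilon>0$ with
$$u_1^\alpha\ge\varepsilon,\qquad\varepsilon^m|\Omega|<1,\qquad\Phi(u_1)\le\Phi(u_*)+\delta,\qquad W(u_1,u_*)\le\delta.$$
Choose a strictly positive probability density $\nu$ on a closed ball containing $\overline\Omega$, with $W(\nu,u_1)\le\delta$.

Let $u=w^m$ minimize $\Phi+W^2(\cdot,\nu)/(2\delta)$ subject to $w\ge\varepsilon$, and put $\rho=W(u,\nu)$. Comparison with $u_1$ gives
$$\frac{\rho^2}{2\delta}\le\Phi(u_*)-\Phi(u)+\frac{3\delta}2.$$
Thus $\Phi(u)\le M+2$ and $W(u,u_*)\le\rho+2\delta\to0$ as $\delta\to0$. Hence $w\rightharpoonup w_*$. For small $\delta$, the slope bound gives $\Phi(u_*)-\Phi(u)\le(M+1)(\rho+2\delta)$, so $\rho/\delta\le C(M)$.

**Variational inequality.** Since $\nu$ is positive on a ball, the $c$-concave Kantorovich potential $\phi$ from $u$ to $\nu$ for the cost $\frac12|x-y|^2$ is unique up to a constant [Sa, Proposition 7.18]. It is Lipschitz, and $\int u|\nabla\phi|^2=\rho^2$. If $\tilde u\to u$ in $L^1$, the normalized potentials $\tilde\phi$ converge uniformly to $\phi$ [Sa, Theorem 1.52]. By duality,
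$$\tfrac12W^2(\tilde u,\nu)-\tfrac12W^2(u,\nu)\le\int\tilde\phi\,(\tilde u-u)=\int\phi\,(\tilde u-u)+o(\|\tilde u-u\|_1).$$

Let $\zeta\in H^1\cap L^\infty$ satisfy $\zeta\ge-C(w-\varepsilon)$ for some $C$. For small $s\ge0$ use the competitor
$$\varepsilon+(1+t(s))(w-\varepsilon+s\zeta),$$
where $t(s)$ restores the mass. The implicit function theorem provides such a $C^1$ function with $t(0)=0$, because $\int w^{m-1}(w-\varepsilon)>0$. Set
$$L(\zeta)=\int \big[a\cdot\nabla\zeta+(F_z+\delta^{-1}m\phi w^{m-1})\zeta\big].$$
Minimality gives $L(\zeta)+t'(0)L(w-\varepsilon)\ge0$. That is,
$$L(\zeta)\ge c\int mw^{m-1}\zeta,\qquad c=\frac{L(w-\varepsilon)}{\int mw^{m-1}(w-\varepsilon)}.$$
With $\mu=c-\phi/\delta$ we obtain (5) and
$$\int a\cdot\nabla\zeta\ge\int g\zeta.\tag{7}$$

**The multiplier.** We use the Lewy–Stampacchia argument. Put $\Gamma(\zeta)=\int_{\Omega\setminus Z}g\zeta-\int a\cdot\nabla\zeta$, and let $0\le\zeta\in H^1\cap L^\infty$. By (7), $\Gamma(\zeta)\le-\int_Zg\zeta$.

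With $\chi_j=\min(j(w-\varepsilon),1)$, both $\pm\zeta\chi_j$ are allowed in (7). Hence
$$\int\chi_j(g\zeta-a\cdot\nabla\zeta)=\int\zeta\,a\cdot\nabla\chi_j\ge0.$$
Almost everywhere on $Z$ we have $\nabla w=0$, so there $a=0$ and $g$ is bounded. Letting $j\to\infty$ gives $\Gamma(\zeta)\ge0$. Therefore $\Gamma$ extends boundedly to $L^1$ and is represented by a function $k$ with $0\le k\le-g1_Z$. ∎

Let $\mathcal R$ be the set of all $w$ satisfying (5) and (6). In cases (A) and (B), Theorem 3 follows once $\mathcal R$ is relatively compact in $H^1$, because then $\mathcal K_M\subset\overline{\mathcal R}$. Constants $C$ below do not depend on $w\in\mathcal R$, and in particular not on $\varepsilon$.

## 3. A Fisher information bound for rough elliptic operators

For positive functions with Neumann boundary data, integration by parts gives the Lions–Villani type inequality $\int|\nabla w|^2/w\le C\|\nabla^2w\|_2$; cf. [LV]. We need a substitute that involves no second derivatives.

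**Lemma 5.** *Let $w\in H^1(\Omega)$ with $\operatorname{ess\,inf}w>0$. Let $a$ be a measurable field with $a\cdot\nabla w\ge\lambda|\nabla w|^2$ and $|a|\le\Lambda|\nabla w|$. Let $\beta\ge0$ be bounded and continuous, and let $0\le f\in L^2(\Omega)$. Suppose that, for both signs,*
$$\pm\int e^{\pm\beta(w)}a\cdot\nabla\zeta\le\int f\zeta\qquad(0\le\zeta\in H^1(\Omega)).\tag{8}$$
*Then, with $C$ depending only on $\Omega$, $\lambda$, $\Lambda$ and $\sup\beta$,*
$$\int\frac{|\nabla w|^2}{w}\le C\big(1+\|f\|_2+\|\nabla w\|_2^2\big).$$

*Proof.* Fix $\gamma=1/(2d)$. For $x\in\Omega$ and $r\le r_0$, let $B$, $B'$, $B^*$ be the intersections with $\Omega$ of the balls about $x$ of radii $r$, $2r$, $Kr$. Here $r_0$ is small and $K\ge4$ is large, both depending only on $\Omega$. Write $f_*=\int_{B^*}f$.

**Step 1: two local facts.**

(P) If $T\in H^1$, $\nabla T=0$ outside a set $E$, and $c$ is a median of $T$ on $B'$, then
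$$\|T-c\|_{L^2(B')}\le Cr\big(r^{-d}|E\cap B^*|\big)^\gamma\|\nabla T\|_{L^2(B^*)}.$$

(H) If $w\le2t$ on half of $B'$ and $r^{2-d}f_*\le t$, then $w\le C_0t+G$ on $B'$ for some $G\ge0$ with
$$\int_{B'}G^{1+\gamma}\le Cr^2t^\gamma f_*.$$
Here $C_0\ge1$ has the same dependence as $C$.

Suppose first that $D=B_{4r}(x)\subset\Omega$. Then (P) is the Sobolev–Poincaré inequality with gradient exponent $(\frac12+\gamma)^{-1}$, followed by Hölder's inequality.

For (H), write $a=A\nabla w$ with
$$A=\frac{a\otimes a}{a\cdot\nabla w}+I-\frac{\nabla w\otimes\nabla w}{|\nabla w|^2},$$
and $A=I$ where $\nabla w=0$. This matrix is symmetric, bounded and uniformly elliptic. Put $\mathcal L=-\operatorname{div}A\nabla$, $w^\pm=\int_0^we^{\pm\beta}$ and $b=e^{\sup\beta}$. Then
$$\mathcal Lw^+\le f,\qquad\mathcal Lw^-\ge-f,\qquad w/b\le w^-\le w\le w^+\le bw.$$
Solve $\mathcal LH=0$ with $H-w\in H_0^1(D)$, and $\mathcal LG=f$ with $G\in H_0^1(D)$. The maximum principle gives $H,G\ge0$ and
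$$H/b-G\le w\le bH+G.$$
Stampacchia's estimate for $L^1$ data [St] holds for exponents below $d/(d-2)_+$. It gives
$$\int_DG^{1+\gamma}\le Cr^d(r^{2-d}f_*)^{1+\gamma}.$$
This proves the asserted bound on $G$ and shows that the mean of $G$ on $B'$ is at most $Ct$. Averaging $H\le b(w+G)$ over $B'\cap\{w\le2t\}$ gives $\inf_{B'}H\le Ct$. Moser's Harnack inequality [GT, Theorem 8.20] then gives $\sup_{B'}H\le Ct$. This proves (H).

If $B_{4r}(x)$ meets $\partial\Omega$, flatten the boundary by a bi-Lipschitz chart and reflect evenly. The inequalities for $w^\pm$ persist, with a uniformly elliptic matrix, because test functions in (8) need not vanish on $\partial\Omega$. Apply the same arguments on a ball of radius comparable to $r$ whose concentric half contains the image of $B'$. For large $K$, only values from $B^*$ are used.

**Step 2: covering one level band.** Fix $\theta\in(0,1)$, to be chosen later. For $t=2^{-j}$ with $j\ge1$, put
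$$E_t=\{t\le w<2t\},\qquad T=\min(\max(w,t),2t),\qquad U_t=\{\mathcal M1_{E_t}>\theta\},$$
where $\mathcal M$ is the uncentred maximal operator on $\mathbb R^d$. The set $U_t$ is bounded and open, and contains almost every point of $E_t$.

Let $r(x)=\min\big(r_0,\operatorname{dist}(x,U_t^c)/(2K)\big)$. By Vitali's lemma, there are $x_i\in U_t\cap\Omega$ such that the balls of radii $r_i=r(x_i)$ about $x_i$ cover $U_t\cap\Omega$, while those of radii $r_i/5$ are disjoint. The sets $B_i^*$ lie in $U_t$. They have bounded overlap, since $r(\cdot)$ is $1/(2K)$-Lipschitz. If $r_i<r_0$, then $B_{3Kr_i}(x_i)$ meets $U_t^c$, so
$$|E_t\cap B_i^*|\le C\theta r_i^d.\tag{9}$$

**Step 3: the estimate on one ball.** Drop the index $i$ and set
$$\psi(s)=\min(s,s^{-\gamma}),\qquad J=\int_{B^*}\psi(w/t)\frac{|\nabla w|^2}{w}.$$
We claim that, with $C$ independent of $\theta$,
$$\frac1t\int_B|\nabla T|^2\le C\theta^\gamma J+C\theta^{-\gamma}f_*+Ctr^d.\tag{10}$$
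Let $0\le\eta\le1$ equal $1$ on $B$, be supported in the ball of radius $2r$, and satisfy $|\nabla\eta|\le C/r$.

Take $\zeta=\eta^2(2t-w)_+$ in (8) with the lower sign. Young's inequality gives
$$\frac1t\int_B|\nabla T|^2\le Cf_*+Ctr^{d-2}.$$
This proves (10) if $r=r_0$ or $r^{2-d}f_*>t$. Assume from now on that neither holds.

Let $c\in[t,2t]$ be a median of $T$ on $B'$. Take $\zeta=\eta^2(T-c)_\pm$ in (8), with the matching signs, and add:
$$\frac1t\int_B|\nabla T|^2\le Cf_*+\frac C{tr}\int_{B'}|\nabla w|\,|T-c|.$$
On $\{w\le2C_0t\}$ we have $1/t\le C\psi(w/t)/w$. By Cauchy–Schwarz, (P) and (9), this set contributes at most $C\theta^\gamma J$ to the last term.

On $\{w>2C_0t\}$ we have $T=2t$, so this set contributes nothing if $c=2t$. If $c<2t$, then $w<2t$ on half of $B'$. So (H) applies and gives $w\le2G$ on $B'\cap\{w>2C_0t\}$. The contribution is then at most
$$\frac Cr\int_{B'\cap\{w>2C_0t\}}|\nabla w|\le\frac Cr\,J^{1/2}\Big(t^{-\gamma}\int_{B'}G^{1+\gamma}\Big)^{1/2}\le C(Jf_*)^{1/2}.$$
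Young's inequality completes the proof of (10).

**Step 4: summation.** Extend $f$ by zero. The weighted weak-type inequality of Fefferman and Stein [FS] gives
$$\int_{U_t}f\le C\theta^{-1}\int_{E_t}\mathcal Mf.$$
The sets $E_t$ partition $\{w<1\}$. Also $\sum_t\psi(w/t)\le C$, $\sum_ir_i^d\le C$ and $\sum_tt=1$. Summing (10) over $i$ and $t$ therefore yields
$$\int_{\{w<1\}}\frac{|\nabla w|^2}w\le C\theta^\gamma\int\frac{|\nabla w|^2}w+C\theta^{-1-\gamma}\int\mathcal Mf+C.$$
We have $\int\mathcal Mf\le C\|f\|_2$, and the integral of $|\nabla w|^2/w$ over $\{w\ge1\}$ is at most $\|\nabla w\|_2^2$. All terms are finite because $\operatorname{ess\,inf}w>0$. Choose $\theta$ small and absorb the first term on the right. ∎

## 4. Proof of Theorem 3 in case (A)

Here $m=1$. For $w\in\mathcal R$, put $h=\mu$ on $\Omega\setminus Z$ and $h=-k$ on $Z$. Then $h\in L^\infty$. Let
$$\ell=\Lambda(1+w^\sigma),\qquad\beta(z)=\lambda^{-1}\int_0^z\omega.$$
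Note that $\|\ell\|_2\le C$ and that $\beta$ is bounded.

Following the device of [BMP], test (6) with $e^{\pm\beta(w)}\zeta$. By (F3),
$$\pm\int e^{\pm\beta(w)}a\cdot\nabla\zeta\le\int e^{\pm\beta(w)}\big(\pm h+\ell1_{\Omega\setminus Z}\big)\zeta.\tag{11}$$
This holds for bounded $0\le\zeta\in H^1$, and by truncation for all $0\le\zeta\in H^1$.

**An $L^2$ bound on $h$.** We claim that, almost everywhere,
$$\big(\pm h-\ell1_{\Omega\setminus Z}\big)\mu_\pm\ge\tfrac12h_\pm^2-\ell^2.$$
Off $Z$ this is Young's inequality. On $Z$ we have $0\le k\le\ell-\mu$, so $k\mu_+\le\ell^2$ and $k\mu_-\ge k(k-\ell)$. The claim follows.

Use $\zeta=\mu_-$ in (11) with the upper sign, and $\zeta=\mu_+$ with the lower sign. By (5),
$$\|h\|_2^2\le C+C\int|\nabla w||\nabla\mu|\le C+C\Big(\int\frac{|\nabla w|^2}w\Big)^{1/2}.$$
By (11), Lemma 5 applies with $f=e^{\sup\beta}(|h|+\ell)$. It bounds the last integral by $C(1+\|h\|_2)$. Hence
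$$\|h\|_2\le C.\tag{12}$$

**Compactness.** Let $w_j\in\mathcal R$ converge to $w$ weakly in $H^1$, strongly in $L^2$, and almost everywhere. Put
$$a_j=F_p(x,w_j,\nabla w_j),\qquad\hat a_j=F_p(x,w_j,\nabla w),\qquad D_j=(a_j-\hat a_j)\cdot\nabla(w_j-w)\ge0.$$
Apply (11) to $w_j$ with $\zeta=(w_j-w)_\pm$ and the matching signs. The right sides tend to $0$ by (12). The fields $e^{\pm\beta(w_j)}\hat a_j$ converge strongly in $L^2$ by dominated convergence, while $\nabla(w_j-w)_\pm\rightharpoonup0$. It follows that $\int D_j\to0$. Pass to a subsequence with $D_j\to0$ a.e.

By (F3), $|\nabla w_j|^2\le C(D_j+|\nabla w|^2)$. Thus $|\nabla w_j|^2$ is uniformly integrable, and $\nabla w_j(x)$ is bounded for a.e. $x$. By strict convexity, its only cluster point is $\nabla w(x)$. Vitali's theorem gives $w_j\to w$ in $H^1$. ∎

**The boundary condition.** For $w\in\mathcal R$ and $\zeta\in C^1(\overline\Omega)$, test (6) with $\min(w,j)\zeta$ and let $j\to\infty$:
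$$\int wa\cdot\nabla\zeta=\int\big(wh-wF_z1_{\Omega\setminus Z}-a\cdot\nabla w\big)\zeta.$$
By (12), (F2) and the compactness just proved, the functions in parentheses are uniformly integrable over $\mathcal R$. By the Dunford–Pettis theorem, every element of $\overline{\mathcal R}$ has the property in item 4 of Theorem 1. In particular, so does every element of $\overline{\mathcal K_M}$.

## 5. Proof of Theorem 3 in cases (B) and (A′)

### Case (B)

Put $q=m-1$, so that $q>-1$ and $(d-2)q<d+2$. Let $w\in\mathcal R$.

Equation (6) is a Neumann problem for $-\Delta w$ whose right side has subcritical growth in $w$. The standard bootstrap gives $w\in W^{2,p}$ for all $p<\infty$; we use this only qualitatively. Both $\nabla w$ and $\nabla^2w$ vanish a.e. on $Z$. Therefore
$$h:=-\Delta w=m\mu w^q1_{\Omega\setminus Z},\qquad\partial_{\mathbf n}w=0.$$

Choose
$$s=\begin{cases}-\dfrac{2q}{d+2},&q>0,\\[2mm]\dfrac{1-q}2,&q\le0,\end{cases}\qquad\kappa=q+s.$$
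In both cases,
$$\kappa>0,\qquad s<1,\qquad2-s<2^*,\qquad0\le2q+3s<2^*.\tag{13}$$
Write $\langle f\rangle=\int w^sf$, $\ y=|\nabla w|^2/w$ and $\xi=\nabla^2w(\nabla w,\nabla w)/w$. Define
$$Q=\langle|\nabla^2w|^2+y^2\rangle,\qquad R=\langle\Delta w(\Delta w+\kappa y)\rangle,\qquad P=\int w^\kappa|\nabla\mu||\nabla w|.$$
We show that $Q\le C$.

**Step 1: an upper bound for $R$.** Since $\operatorname{div}(w^\kappa\nabla w)=0$ a.e. on $Z$,
$$R=\int w^{-q}\Delta w\,\operatorname{div}(w^\kappa\nabla w)=-m\int\mu\operatorname{div}(w^\kappa\nabla w)=m\int w^\kappa\nabla\mu\cdot\nabla w.$$
By (5), (13) and Cauchy–Schwarz,
$$|R|\le mP\le C\Big(\int w^{q+2s}y\Big)^{1/2}\le C\Big(\langle y^2\rangle\int w^{2q+3s}\Big)^{1/4}\le CQ^{1/4}.\tag{14}$$

**Step 2: coercivity of $R$.** Integrate the divergences of $w^s(\Delta w\nabla w-\nabla^2w\nabla w)$ and of $w^{s-1}|\nabla w|^2\nabla w$. This gives
$$\langle(\Delta w)^2-|\nabla^2w|^2+s(y\Delta w-\xi)\rangle=b,\tag{15}$$
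$$\langle y\Delta w+2\xi+(s-1)y^2\rangle=0.\tag{16}$$
Here $b=\int_{\partial\Omega}w^s\,\mathrm{II}(\nabla w,\nabla w)$, and $\mathrm{II}$ is the second fundamental form of $\partial\Omega$. These identities hold for smooth positive Neumann functions, and hence for $w$ by approximation in $W^{2,p}$ with $p$ large.

*If $q\le0$*, then $\frac12\le s<1$ and $\vartheta:=2\kappa/(3s)\in(0,1)$. Eliminating $\xi$, as in thin-film entropy estimates [DGG], gives
$$R=(1-\vartheta)\langle(\Delta w)^2\rangle+\vartheta\Big\langle|\nabla^2w|^2+\frac{s(1-s)}2y^2\Big\rangle+\vartheta b.$$

*If $q>0$ and $d=1$*, then $\xi=y\Delta w$, and (16) gives
$$R=\langle(\Delta w)^2\rangle+\tfrac13\kappa(1-s)\langle y^2\rangle.$$

*If $q>0$ and $d\ge2$*, we use the Obata-type computation behind the Liouville theorems of [GiS, BV]. Let $A$ be the trace-free part of $\nabla^2w-\kappa\,\nabla w\otimes\nabla w/w$. Then
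$$|A|^2=|\nabla^2w|^2-2\kappa\xi+\kappa^2y^2-\tfrac1d(\Delta w-\kappa y)^2.$$
Since $s=-2\kappa/d$, identity (15) gives
$$\langle|A|^2\rangle+b=\tfrac{d-1}d\langle(\Delta w)^2-2\kappa\xi+\kappa^2y^2\rangle.$$
By (16), this becomes
$$R=\frac d{d-1}\big(\langle|A|^2\rangle+b\big)+\kappa\Big(1-\frac{d-2}{d+2}\,q\Big)\langle y^2\rangle.$$
The last coefficient is positive precisely because $\alpha>\frac12-\frac1d$. Moreover, $\langle(\Delta w)^2\rangle\le2R+\kappa^2\langle y^2\rangle$ and $|\nabla^2w|\le C(|A|+|\Delta w|+y)$.

In all three cases we conclude that $Q\le C(|R|+|b|)$.

**Step 3: the boundary term.** Put $S=\langle|\nabla w|^2\rangle$. The $W^{1,1}$ trace inequality, applied to $w^s|\nabla w|^2$, gives $|b|\le C(S+\sqrt{SQ})$. Hence
$$Q\le C(Q^{1/4}+S).\tag{17}$$
Let $V=w^{1+s/2}$, so that $\|\nabla V\|_2^2\le CS$.

Suppose $s\ge-2$. Then $\|V\|_1\le C$, and Ehrling's lemma gives $\|V\|_2^2\le\delta S+C_\delta$ for every $\delta>0$. Since $S^2\le Q\|V\|_2^2$, we get $S\le\delta Q+(C_\delta Q)^{1/2}$.

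Suppose $s<-2$. Since $\kappa>0$,
$$\langle h_-^2\rangle=-m\int h\mu_-w^\kappa=-m\int\nabla w\cdot\nabla(\mu_-w^\kappa)\le mP.$$
Consequently,
$$S\le|s+1|S=-\int hw^{s+1}\le(mP)^{1/2}\|V\|_2.$$
The densities $w^m$ have mass one and are bounded in some $L^p$ with $p>1$. So $w\ge c$ on a set of measure at least $c$, with a uniform $c>0$. On that set $V\le C$, and Poincaré's inequality gives $\|V\|_2^2\le C(1+S)$. Thus $S\le C(1+P)\le C(1+Q^{1/4})$.

In either case, (17) yields $Q\le C$.

**Step 4: compactness.** Let $w_j\in\mathcal R$ converge to $w$ weakly in $H^1$ and almost everywhere. By (13), $w_j^{2-s}\to w^{2-s}$ in $L^1$. For every measurable set $E$, Cauchy–Schwarz and $Q\le C$ give
$$\int_E\big(|\nabla w_j|^2+w_j|\nabla^2w_j|\big)\le C\Big(\int_Ew_j^{2-s}\Big)^{1/2}.$$
So $|\nabla w_j|^2$ is uniformly integrable, and $\nabla w_j\to0=\nabla w$ in $L^2(\{w=0\})$.

Also, $w_j\nabla w_j$ is bounded in $W^{1,1}$. Along a subsequence it converges a.e. to its weak limit $w\nabla w$. Hence $\nabla w_j\to\nabla w$ a.e. on $\{w>0\}$. Vitali's theorem gives $w_j\to w$ in $H^1$. ∎

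### Case (A′)

Let $u\in\mathcal K_M$, and let $u_t$ be the Neumann heat flow starting from $u$. The proof of [LMZ, Proposition 4.1] shows that, for some $c>0$,
$$-\frac d{dt}\Phi(u_t)\ge c\|\nabla^2u_t\|_2^2-C(1+\|u\|_{H^1}^2)\qquad(t>0).$$
Put $Y_t=\frac1t\int_0^t\|\nabla^2u_{t'}\|_2^2\,dt'$. Identity (16) with $s=0$ gives $\int|\nabla u_t|^2/u_t\le C\|\nabla^2u_t\|_2$. The heat flow has velocity $-\nabla u_t/u_t$, so $W(u,u_t)\le CtY_t^{1/4}$.

For small $t$, the definition of the slope now gives
$$cY_t\le C+C(1+|\partial\Phi|(u))Y_t^{1/4}.$$
Letting $t\to0$, we obtain $\|\nabla^2u\|_2^2\le C(1+|\partial\Phi|(u))^{4/3}$, where $C$ depends on $u$ only through an upper bound for $\Phi(u)$. Thus $\mathcal K_M$ is bounded in $H^2$. ∎

Together with (18) and (19) below, this estimate also recovers the $L^2(0,T;H^2)$ regularity in [LMZ].

## 6. Proof of Theorem 1

Let $T_n$ be the optimal map from $u^n$ to $u^{n-1}$. For $t\in((n-1)\tau,n\tau]$, put
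$$v_\tau(t)=\frac{\mathrm{id}-T_n}{\tau},\qquad V_\tau(t)=\|v_\tau(t)\|_{L^2(u^n)}=\frac{W(u^n,u^{n-1})}\tau.$$

We use the standard estimates for De Giorgi's variational interpolant $\tilde u_\tau$ [AGS, §§3.1–3.2]. It satisfies $\Phi(\tilde u_\tau)\le\Phi(u_0)$ and $W(\tilde u_\tau,u_\tau)\le C\sqrt\tau$. Moreover, there is a measurable function $S_\tau$ such that
$$|\partial\Phi|(u_\tau(t))\le V_\tau(t),\qquad|\partial\Phi|(\tilde u_\tau(t))\le S_\tau(t),\tag{18}$$
$$\Phi(u^{n'})+\frac12\int_{n\tau}^{n'\tau}(V_\tau^2+S_\tau^2)\,dt\le\Phi(u^n)\qquad(n\le n').\tag{19}$$
By [AGS, Proposition 3.3.1], along a subsequence $u_\tau(t)\to u(t)$ in $W$ for every $t$, and the limit is $W$-continuous. Section 2 then gives convergence and continuity in $L^1$, the uniform $H^1$ bound, and $u_\tau^\alpha(t)\rightharpoonup u^\alpha(t)$ in $H^1$.

**Strong convergence.** Fix $M\ge\max(1,\Phi(u_0))$. By (18) and Theorem 3,
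$$1_{\{V_\tau(t)\le M\}}\,\|u_\tau^\alpha(t)-u^\alpha(t)\|_{H^1}\to0\qquad\text{for every }t>0.$$
By (19), the set $\{V_\tau>M\}$ has measure at most $C/M^2$. Dominated convergence, followed by $M\to\infty$, gives $u_\tau^\alpha\to u^\alpha$ in $L^2(0,T;H^1)$. Along a further subsequence, $\Phi(u_\tau(t))\to\Phi(u(t))$ for a.e. $t$.

**Items 1 and 2.** By (19) we may assume that $\sqrt{u_\tau}\,v_\tau\rightharpoonup\Xi$ in $L^2((0,\infty)\times\Omega)$. Set $v=\Xi/\sqrt u$ on $\{u>0\}$ and $v=0$ elsewhere. Since $\sqrt{u_\tau}\to\sqrt u$ in $L^2((0,T)\times\Omega)$, we have $u_\tau v_\tau\rightharpoonup uv$ in $L^1((0,T)\times\Omega)$.

For $\varphi\in C_c^\infty(\mathbb R^d)$, Taylor's formula gives
$$\Big|\int(u^n-u^{n-1})\varphi-\int u^n(\mathrm{id}-T_n)\cdot\nabla\varphi\Big|\le\tfrac12\|\nabla^2\varphi\|_\infty W^2(u^n,u^{n-1}).$$
These errors sum to $O(\tau)$. Hence $\int(u(t)-u_0)\varphi=\int_0^t\!\int uv\cdot\nabla\varphi$ for all $t$, which is equivalent to item 1.

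Let $X$ be admissible, with flow $Y_s$. By minimality of $u^n$, the function
$$s\mapsto\Phi((Y_s)_\#u^n)+\frac1{2\tau}\int|Y_s-T_n|^2u^n$$
has a minimum at $s=0$. Therefore $\int u_\tau v_\tau\cdot X=-N(u_\tau^\alpha;X)$. By the strong convergence, this identity passes to the limit for a.e. $t$. Using a countable $C^2$-dense set of admissible fields, we obtain item 2.

**Items 3 and 4.** By Fatou's lemma, $S(t):=\liminf S_\tau(t)$ is finite for a.e. $t$. Fix such a $t$ at which item 2 holds, and take a subsequence realizing the lower limit. Along it, Theorem 3 gives $\tilde u_\tau^\alpha(t)\to u^\alpha(t)$ in $H^1$. In particular $u^\alpha(t)\in\overline{\mathcal K_M}$ for some $M$, so item 4 follows from Section 4.

Passing to the limit in (4) and using item 2, we get
$$\Big|\int uv\cdot X\Big|\le S(t)\|X\|_{L^2(u(t))}\qquad(X\in C_c^\infty(\Omega;\mathbb R^d)).$$
These fields are dense in $L^2(u(t))$, so $\int u|v|^2\le S(t)^2$.

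Finally, let $t_0$ be $0$ or any time at which the energies converge. Take $n=\lceil t_0/\tau\rceil$ and $n'=\lceil t_1/\tau\rceil$ in (19). The integrals of $V_\tau^2$ and of $S_\tau^2$ each have lower limit at least $\int_{t_0}^{t_1}\!\int u|v|^2$. For $V_\tau$ this follows from weak lower semicontinuity, and for $S_\tau$ from Fatou's lemma. Lower semicontinuity of $\Phi$ at time $t_1$ gives item 3. ∎
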